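# Near-Optimal Nested Dissection: An Approximation Scheme for Minimum Fill-In on Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic polynomial-time approximation scheme for Minimum Fill-In on planar graphs. For every fixed $\varepsilon>0$, it makes a planar graph chordal by adding at most $1+\varepsilon$ times the minimum number of edges. The guarantee counts only the added edges and needs no bound on the degrees. The best published ratio we know of is $O(\log \mathrm{OPT})$, and general graphs admit no such scheme unless $\mathrm P=\mathrm{NP}$.

The algorithm fixes the separators of an elimination ordering one range of sizes at a time, from large to small, until the remaining pieces have constant treewidth. We show that the separators in one range can be replaced by curves made of a bounded number of shortest paths, which a dynamic program can find. We also show that, after these curves are tightened, committing to them does almost no harm at smaller sizes.

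## 1 Introduction

Gaussian elimination on a sparse symmetric matrix turns some zero entries into nonzeros, and their number depends heavily on the order of the pivots. Choosing the best order amounts to adding the fewest edges that make the graph of the matrix chordal. For planar graphs, which arise from two-dimensional meshes, the classical answer is *nested dissection*: eliminate a small balanced separator last, and recurse. This adds $O(n\log n)$ edges [LRT79], which is the right order for a square grid. It says little about an arbitrary planar graph, whose optimum may be far smaller, and it does not determine the constant factor even for a grid.

This paper shows how to come arbitrarily close to the optimum on every planar graph. The objective is a sum over separators of all sizes, and up to $\log n$ sizes can contribute equally. We therefore need two tools:

1. **Optimizing one range of sizes.** We must choose the largest separators nearly optimally, although there are exponentially many candidates and they share vertices.
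2. **Protecting the smaller sizes.** The choice must not make the rest of the graph more expensive. Even a loss of $1+\varepsilon$ per range would compound too often.

### 1.1 Our Results

Let $\mathrm{OPT}(G)$ be the fewest edges whose addition makes $G$ chordal.

**Theorem 1.1.** *For every $\varepsilon\in(0,1]$, a deterministic algorithm takes an $n$-vertex planar graph $G$ and, in time $n^{2^{2^{O(1/\varepsilon)}}}$, finds at most $(1+\varepsilon)\mathrm{OPT}(G)$ edges whose addition makes $G$ chordal.*

The same output is a $(1+\varepsilon)$-approximation for the total number of edges of a chordal supergraph, and hence for the number of nonzeros in the Cholesky factor. Table 1 places the theorem among earlier results.

| Graph class | Ratio for added edges | Reference |
|---|---|---|
| General | $8\,\mathrm{OPT}$ | [NSS00] |
| General | no PTAS unless $\mathrm P=\mathrm{NP}$ | [CS17] |
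| Planar | $O(\log \mathrm{OPT})$ | [FPV15] |
| Planar | $1+\varepsilon$ | Theorem 1.1 |

*Table 1: Polynomial-time approximability of Minimum Fill-In.*

### 1.2 Related Work

**Approximating fill-in.** Yannakakis [Yan81] proved the problem NP-complete. George [Geo73] introduced nested dissection, and Lipton, Rose and Tarjan [LRT79] extended it to planar graphs. Agrawal, Klein and Ravi [AKR93] showed that it approximates the total number of edges within a polylogarithmic factor on graphs of bounded degree. The first guarantees for the number of added edges are due to Natanzon, Shamir and Sharan [NSS00]. Closest to our work, Fomin, Philip and Villanger [FPV15] obtained a linear kernel on planar graphs and derived their logarithmic ratio from it.

**Decompositions and separators.** Splitting a decomposition along a separator that is linked to one of its bags goes back to Thomas [Tho90] and Bellenbaum and Diestel [BD02], and Korhonen [Kor21] used it algorithmically. We need versions that control a sum of bag sizes. Our small sets and the first step of our rounding come from the theory of tangles [RS91, GS16]. Describing planar decompositions by closed curves follows Seymour and Thomas [ST94] and Bouchitté, Mazoit and Todinca [BMT03]. We compute shortest separating curves by Thomassen's three-path argument [Th90].

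**Approximation techniques.** We apply the shifting technique [HM85, Bak94] to separator sizes. The anchors in Section 6 play a role similar to Arora's portals [Aro98]. Testing treewidth, cutting, and charging the cuts to disjoint parts of large treewidth is the pattern used by Demaine et al. [DGK+18] for vertex deletion to bounded treewidth.

## 2 Techniques

We outline the three parts of the proof.

### 2.1 Shifting over Scales

In an elimination ordering, each vertex pays for its later neighbors. We call this number its *level*. One round of the algorithm reduces the largest level from $O(\Lambda\sigma)$ to $O(\sigma)$. It loses $O(\sigma)$ for each vertex of level at least $\sigma$, with a constant independent of $\Lambda$. Averaging over the $\log\Lambda$ possible offsets of the scales makes the total loss small (Section 4).

### 2.2 Splitting without Loss

Suppose a separator is joined by disjoint paths to a clique of the optimal solution. Contracting these paths makes the separator a clique and raises no level on its other side. The optimal solution is unknown, but a well-connected set of vertices always points to one of its cliques. It therefore suffices to make every separator a minimum cut towards such a set (Section 5).

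### 2.3 Polygonal Dissections

The large separators of the optimum are closed curves. We replace them by polygons whose sides are shortest paths. The polygons may cross, so we require only that each region be the symmetric difference of its two children, and we uncross them afterwards. The main difficulty is that successive curves can differ by a very large number of tiny detours. We ignore all detours below a carefully chosen length and restart the construction periodically (Section 6).

## 3 Preliminaries

**Graph notation.** Graphs are finite and simple. A *triangulation* of $G$ is a chordal supergraph on the same vertices. We write $\omega$ for the clique number and $K_S$ for the clique on $S$. A *separation* is a partition $(A,Z,B)$ of the vertices with no edge between $A$ and $B$. Constants hidden by $O(\cdot)$ are absolute.

> **Minimum Fill-In**
> *Input:* A graph $G$.
> *Problem:* Find a triangulation $H$ of $G$.
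> *Objective:* Minimize $|E(H)|-|E(G)|$.

### 3.1 Levels

A *perfect elimination ordering* (PEO) is a vertex ordering in which the later neighbors of each vertex form a clique. A graph is chordal exactly when it has a PEO, and any given clique can be placed last. The *level* $\ell(u)$ is the number of later neighbors of $u$. The chromatic polynomial is $\prod_u(x-\ell(u))$, so
$$N_t(H)=|\{u:\ell(u)\ge t\}|$$
does not depend on the PEO. We have $|E(H)|=\sum_{t\ge1}N_t(H)$ and $N_t(H)\ge\omega(H)-t$.

**Lemma 3.1.** *If $H'$ is a chordal spanning subgraph of a chordal graph $H$, then $N_t(H')\le N_t(H)$ for all $t$.*

*Proof.* One can pass from $H$ to $H'$ by single edge deletions that preserve chordality [RTL76]. If $uv$ is such an edge, the common neighbors of $u$ and $v$ form a clique. Choose a PEO ending with $u$, then $v$, then this clique. It remains a PEO after the deletion, and only $\ell(u)$ changes, by $-1$. ∎

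**Lemma 3.2.** *Fix a PEO of $H$. Contract some disjoint connected sets, delete all other vertices, and order the sets by their last vertices, called their* tops. *Every later neighbor of a set $X$ contains a later neighbor of the top of $X$. Hence the new order is a PEO, and the level of $X$ is at most that of its top.*

*Proof.* Let $x$ be the top of $X$ and let $Y$ be a later neighbor of $X$. There is a path in $X\cup Y$ from $x$ to a later vertex $y\in Y$ whose inner vertices all precede $x$. Repeatedly shortcutting the earliest inner vertex shows that $xy$ is an edge. ∎

### 3.2 Plane Instances

An *instance* is a 2-connected bipartite graph $R$ drawn on the sphere, with black and white vertices and at least three faces. Let $F$ be its set of faces. The graph $G(R)$ has the black vertices as its vertices, two being adjacent when they share a face. A triangulation of $R$ means a triangulation of $G(R)$.

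For $A\subseteq F$, let $\delta A$ be the set of edges with a face of $A$ on exactly one side. Let $\partial A$ be the black vertices on $\delta A$, and let $V(A)$ be the black vertices on faces of $A$. The vertices of $V(A)\setminus\partial A$ are *interior* to $A$. The *size* of $A$ is
$$\|A\|=|\delta A|/2\ \ge\ |\partial A|.$$
We write $+$ for symmetric difference, so $\delta(A+B)=\delta A+\delta B$. Size is a cut function of the dual graph, which gives
$$\|A\cap B\|+\|A\cup B\|\le\|A\|+\|B\|,\qquad \|A\setminus B\|+\|B\setminus A\|\le\|A\|+\|B\|. \tag{1}$$

Connectivity of face sets refers to the dual graph. By planar duality, if $A$ contains one connected face set and is disjoint from another, then $\delta A$ contains a cycle separating the two. For a connected vertex set $C$ of $G(R)$, the set $F(C)$ of faces meeting $C$ is connected, and $\partial F(C)\subseteq N(C)$.

A set $L\subseteq F$ is a *disk* if $\delta L$ is a cycle, in which case $\|L\|=|\partial L|$. If $|L|\ge2$, merging all other faces into one gives an instance $R_L$. The graph $G(R_L)$ is $G(R)[V(L)]$ with $\partial L$ made a clique.

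We break ties between paths by a fixed infinitesimal perturbation of the edge lengths. The unique shortest path $P(u,v)$ is called a *geodesic*. Distances in $R$ count edges.

### 3.3 Linked Sets

A vertex set $T$ is *$k$-linked* in $G$ if, for every $X$ with $|X|\le k$, some component of $G-X$ contains more than half of $T$. We call it the *majority component*.

**Theorem 3.3** ([AKR03]; see also [FHL08])**.** *There is an integer $\alpha\ge1$ with the following property. Given a planar graph with nonnegative integer vertex costs and weights, one can find a separation $(A,Z,B)$ whose quotient $\mathrm{cost}(Z)/\min\{\mathrm{weight}(A\cup Z),\mathrm{weight}(B\cup Z)\}$ is at most $\alpha$ times the minimum. The running time is polynomial in the input size and the total weight.*

**Lemma 3.4.** *Let $c_0=120\alpha$. A polynomial-time procedure $\mathrm{Test}(R,s)$ either certifies that $G(R)$ has treewidth less than $c_0s$ or returns a $6s$-linked set.*

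*Proof.* Let $h=96\alpha s$ and consider any set $T$ of $h$ vertices. Form the planar incidence graph of black vertices and faces. Give black vertices cost 1 and faces cost $h+1$. Give weight 1 to the vertices of $T$ and weight 0 to everything else.

Suppose $T$ is not $6s$-linked, as witnessed by $X$. While the total weight is at least $3h/4$, the components left by $X$ can be put in two groups, each with at most two thirds of it. This gives quotient at most $24s/h=1/(4\alpha)$. So if Theorem 3.3 yields a quotient above $1/4$, we may return $T$. Otherwise we record $Z$, set the weights of $Z$ and of the lighter side to zero, and repeat. When the total weight falls below $3h/4$, we have recorded at most $h/4$ vertices, all black. Each component left by them contains fewer than $3h/4$ vertices of $T$.

Now build a tree decomposition in the usual way. Given a connected set $C$ with $|N(C)|<h$, use a single bag if $|C\cup N(C)|\le h$. Otherwise extend $N(C)$ within $C$ to a set $T$ of size $h$, and obtain the recorded set $X$. Create the bag $T\cup(X\cap C)$ and recurse on the remaining components of $C$. Each has fewer than $h$ neighbors, and all bags have at most $5h/4$ vertices. ∎

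**Definition 3.5.** Let $T$ be $5s$-linked in $G(R)$. A set $A\subseteq F$ is *small* (for $T$) if $\|A\|\le s$ and the majority component of $G(R)-\partial A$ is disjoint from $V(A)$.

If $\|A\|\le s$, exactly one of $A$ and $F\setminus A$ is small. A single face of size at most $s$ is small. Deleting three boundaries at once shows that
$$\text{if $A,B$ are small, $D\subseteq A\cup B$ and $\|D\|\le s$, then $D$ is small.} \tag{2}$$

## 4 The Approximation Scheme

This section derives Theorem 1.1 from the guarantee for a single round, which is proved in Sections 5 and 6. Throughout, $\sigma$ is a power of two, $s=10\sigma$, and $c_1=9c_0$.

A round creates large faces and changes the levels, and later rounds must pay for both. We track these costs with the potential
$$\Psi_\lambda(R,H)=|E(H)|+\sum_{t\ge1}\lambda_tN_t(H)+c_2\sum_{f\in F,\ \|f\|>2}\|f\|^2,$$
where $\lambda$ is a nonnegative sequence and $c_2$ is the absolute constant of Theorem 6.1.

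**Theorem 4.1 (Scale Reduction).** *There is an absolute constant $K\ge1$ such that, for every $\Lambda\ge1$ and every $\sigma\ge\sigma_0(\Lambda)=2^{\mathrm{poly}(\Lambda)}$, the following holds. Suppose $R$ has a triangulation with clique number at most $c_1\Lambda s$. In time $|R|^{2^{\mathrm{poly}(\Lambda)}}$ one can compute a number $D$ and instances $R_1,\dots,R_k$, each a subgraph of $R$, such that:*

1. *Any triangulations $H_i'$ of the $R_i$ can be combined in polynomial time into a triangulation of $R$ with at most $D+\sum_i|E(H_i')|$ edges.*
2. *For every triangulation $H$ of $R$ with $\omega(H)\le c_1\Lambda s$ and every $\lambda$ with $\sum_t\lambda_t\le s$, there are triangulations $H_i$ of the $R_i$ with $\omega(H_i)\le c_1s$ and*
$$D+\sum_i\Psi_\lambda(R_i,H_i)\le\Psi_\lambda(R,H)+KsN_\sigma(H).$$
3. *$\sum_i(|F(R_i)|-2)\le|F(R)|-2$.*

The loss falls only on vertices of high level. The next lemma shows that these can be charged to the added edges alone.

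**Lemma 4.2.** *If $H$ is a triangulation of a planar graph $G$, then $\sum_{\ell(u)\ge20}\ell(u)\le\frac{10}{7}(|E(H)|-|E(G)|)$.*

*Proof.* Let $H'$ be the union of all cliques of $H$ with at least 21 vertices. The sum is at most $|E(H')|$. The graph $H'$ has at least $10|V(H')|$ edges, and at most $3|V(H')|$ of them belong to $G$. ∎

*Proof of Theorem 1.1.* Fill-in is additive over blocks, so assume that $G$ is 2-connected. Let $R$ be the vertex–face incidence graph of an embedding of $G$, with $V(G)$ black. Its faces are 4-cycles, one for each edge of $G$. Thus $G(R)=G$ and every face has size 2.

Let $\Lambda=2^{\lceil29K/\varepsilon\rceil}$, and take $\sigma_0\ge20$ to be a power of two. For each offset $a\in\{0,\dots,\log_2\Lambda-1\}$, put $\sigma_j=2^a\Lambda^{j-1}\sigma_0$ and $s_j=10\sigma_j$ for $j\ge1$. Let $J\ge1$ be least with $c_1\Lambda s_J\ge n$. For $j=J,\dots,1$, apply Theorem 4.1 at scale $\sigma_j$ to all current instances. By part 3, there are always $O(n)$ of them.

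For each final instance, find a triangulation with the fewest edges among those of clique number at most $c_1s_1$. This takes time $n^{O(s_1)}$, using the recurrence
$$\mathrm{opt}(C)=|N(C)|+\min_{v\in C}\ \sum_{C'\text{ a component of }C-v}\mathrm{opt}(C')$$
over connected sets with $|N(C)|<c_1s_1$. Combine the results by part 1, and keep the best offset.

Let $H^*$ be an optimal triangulation of $G$. In round $j$, apply part 2 with $\lambda_{\sigma_i}=Ks_i$ for $1\le i<j$ and all other entries zero. This is allowed because $\sum_{i<j}Ks_i\le2Ks_j/\Lambda\le s_j$. The inequalities telescope, so the output for offset $a$ has at most
$$|E(H^*)|+K\sum_js_jN_{\sigma_j}(H^*)$$
edges. Over all offsets, the scales are distinct powers of two. By Lemma 4.2, the error terms sum to at most
$$20K\sum_{\ell(u)\ge20}\ell(u)\le29K\cdot\mathrm{OPT}(G).$$
Hence some offset has error at most $\varepsilon\,\mathrm{OPT}(G)$. The running time follows from $\Lambda=2^{O(1/\varepsilon)}$. ∎

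## 5 Splitting and Rounding

### 5.1 Linked Separators: Splitting a Triangulation

The lemmas in this subsection hold for every graph $G$. Given a separation $(A,Z,B)$, let $G_A$ be $G[A\cup Z]$ with $Z$ made a clique, and define $G_B$ likewise. We say that $Z$ is *joined* to a set $W$ if there are $|Z|$ disjoint paths from $Z$ to $W$.

**Lemma 5.1.** *Let $H$ be a triangulation of $G$ with a PEO ending in a clique $W$. Suppose $Z$ is joined to $W$ in $G-A$. Then $G_A$ has a triangulation with a PEO that ends with $W\cap A$ followed by $Z$, in which $(W\cap A)\cup Z$ is a clique and no vertex of $A\setminus W$ has a higher level than in $H$.*

*Proof.* Apply Lemma 3.2 to the paths and the singletons of $A$. The sets that meet $W$ form a clique and come last, so we may reorder them freely. ∎

**Lemma 5.2.** *Let $H$ be a triangulation of $G$ with cliques $W_A\subseteq A$ and $W_B\subseteq B$. Suppose $Z$ is joined to $W_A$ in $G-B$ and to $W_B$ in $G-A$. Then $G_A$ and $G_B$ have triangulations $H_A$ and $H_B$ that retain these cliques, have clique number at most $\omega(H)$, and satisfy, for all $t$,*
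$$N_t(H_A)+N_t(H_B)\le N_t(H)+2|Z|,\qquad |E(H_A)|+|E(H_B)|\le|E(H)|+4|Z|^2.$$

*Proof.* Fix one PEO of $H$. Obtain $H_A$ by applying Lemma 3.2 to the singletons of $A$ and the paths to $W_B$, and obtain $H_B$ symmetrically. A vertex serves as a top in both graphs only if it is the top of a path. There are at most $2|Z|$ such vertices, which proves the first inequality.

Suppose such a vertex has $a$ later neighbors in $A$ and $b$ in $B$. Its two new levels are at most $a+|Z|$ and $b+|Z|$. Their sum exceeds its old level by at most $2|Z|$, which proves the second inequality. ∎

**Lemma 5.3.** *If $G$ has treewidth less than $h$ and $H$ is a triangulation of $G$, then $G$ has a triangulation $H'$ with $\omega(H')<9h$ and $N_t(H')\le N_t(H)+N_{3h}(H)$ for all $t$.*

*Proof.* Suppose $H$ has a clique $W$ with $|W|\ge9h$. A balanced separator for $W$ gives subsets $W_1,W_2\subseteq W$, possibly overlapping and each of size at least $3h$, that are separated in $G$ by at most $h$ vertices. Choose a separation $(A,Z,B)$ with $W_1\subseteq A\cup Z$ and $W_2\subseteq B\cup Z$ that minimizes $z=|Z|$. Then $z\le h$.

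By Menger's theorem, Lemma 5.1 applies to both sides. Glue the two resulting triangulations along $Z$. With $a=|W\cap A|$ and $b=|W\cap B|$, the value $N_t$ changes by at most
$$(a+z-t)^++(b+z-t)^+-(z-t)^+-(|W|-t)^+,$$
where $x^+=\max\{x,0\}$. Since $a+b\le|W|$, this is at most $z\le h$ for every $t$. Since $a+z\ge3h$ and $b+z\ge3h$, it is at most $2z-3h\le-h$ for $t=3h$. So the step can be repeated at most $N_{3h}(H)/h$ times. ∎

### 5.2 Tight Disks: Finding Linked Separators

Fix an instance $R$, write $G=G(R)$, and let $T$ be $5s$-linked. A small disk is *tight* if it is contained in no small disk of smaller size.

**Lemma 5.4.** *Given a connected small set $L$, one can find in polynomial time a small disk $L^+\supseteq L$ of minimum size. Every small set containing $L$ has size at least $\|L^+\|$. If $\|L^+\|=\|L\|$, then $L$ is a tight disk.*

*Proof.* Let $A\supseteq L$ be small, and let $C$ be the majority component of $G-\partial A$. Then $\delta A$ contains a cycle separating $L$ from $F(C)$, and this cycle bounds a small disk containing $L$. This proves existence and the last two statements.

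For the algorithm, delete the edges that have $L$ on both sides. Let $\gamma$ be the shortest cycle, under the perturbed lengths, that bounds a small disk containing $L$. We claim that the geodesic between any two vertices of $\gamma$ in the remaining graph is an arc of $\gamma$.

Otherwise, a shortest offending geodesic is internally disjoint from $\gamma$ and shorter than both arcs. Together with $\gamma$ it forms three regions. The set $L$ lies in one of them. After we delete the at most $2s$ black vertices on these curves, the majority component lies in another. One of the two new cycles separates these regions, contradicting the choice of $\gamma$.

Thus $\gamma$ consists of an edge and two geodesics from a common vertex. We try all such cycles. ∎

**Lemma 5.5.** *Every triangulation $H$ of $G$ has a clique $W$ with the following property. For every tight disk $L$, we have $|W\setminus V(L)|>4s$, and $\partial L$ is joined to $W\setminus V(L)$ by paths that avoid the interior of $L$.*

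*Proof.* The majority components for all sets of at most $5s$ vertices are connected and pairwise intersect. By the Helly property in a clique tree of $H$, some clique $W$ meets them all. If $|W\setminus V(L)|\le4s$, then deleting this set and $\partial L$ would leave a majority component disjoint from $W$.

Suppose the paths do not exist. By Menger's theorem, a set $X$ with $|X|<\|L\|$ meets every path from $\partial L$ to $W\setminus V(L)$ that avoids the interior of $L$. The majority component of $G-(X\cup\partial L)$ meets $W\setminus V(L)$. Hence the component $C$ of $G-X$ containing it avoids $V(L)$. Now $\delta F(C)$ contains a cycle that separates $L$ from $F(C)$ and has all its black vertices in $X$. This contradicts tightness. ∎

### 5.3 Dissections: Rounding Crossing Regions

**Definition 5.6.** A *dissection* is a rooted binary tree of subsets of $F$. The root is $F$, each internal set $A$ satisfies $A=A_1+A_2$ for its two children, and each leaf is small or is a single face. If the three sets at a node have sizes $a,a_1,a_2$, the node costs
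$$g(a,a_1,a_2)=p\,(a+p/2),\qquad\text{where }p=(a_1+a_2-a)/2.$$
The *cost* of the dissection is the sum of its node costs. Its *perimeter* is the sum of its leaf sizes.

**Lemma 5.7.** *Consider two assignments of nonnegative numbers to the nodes of a binary tree. Suppose both vanish at the root and satisfy the three triangle inequalities at every internal node. If the first is pointwise at most the second, then its total $g$-cost is no larger.*

*Proof.* With $h=(a+a_1+a_2)/2$ we have $g=(h^2-a^2)/2$. The derivative of the total cost with respect to the number $a$ at an internal node other than the root is $(h+h')/2-a$, where $h'$ belongs to the parent. The triangle inequalities make this nonnegative. At a leaf the derivative is $h'/2$. The inequalities hold along the whole segment between the two assignments. ∎

**Lemma 5.8.** *From a dissection of cost $\Gamma$ and perimeter $\pi$, one can compute in polynomial time disjoint tight disks $L_1,\dots,L_k$, each with at least two faces, such that $\sum_i\|L_i\|\le\pi$. Any triangulations $H_i'$ of the instances $R_{L_i}$ extend to a triangulation of $R$ whose number of edges is at most*
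$$\Gamma+\sum_i\Big(|E(H_i')|-\binom{\|L_i\|}{2}\Big).$$

*Proof.* We modify the sets without increasing any size.

**Making partitions.** We maintain $A\subseteq A_1\cup A_2$ at every internal node. If a child $A_1$ is not contained in $A$, then by (1) either $\|A\cap A_1\|\le\|A_1\|$ or $\|A\cup A_1\|<\|A\|$. Replace $A_1$ by the intersection in the first case, and $A$ by the union in the second. If two siblings overlap, (1) lets us remove the overlap from one of them.

Each move decreases the pair (total size, total cardinality) lexicographically. In the end, every internal set is partitioned by its children. Leaves only shrink, so each remains small or a single face.

**Tightening leaves.** Suppose a component $L$ of a small leaf has $\|L^+\|<\|L\|$. Add $L^+$ to this leaf and its ancestors, and remove $L^+$ from all other sets.

If $A\supseteq L$, then $\|A\cap L^+\|\ge\|L^+\|$ by (2) and Lemma 5.4, so $\|A\cup L^+\|\le\|A\|$. If $A\cap L=\emptyset$, then likewise $\|L^+\setminus A\|\ge\|L^+\|$, so $\|A\setminus L^+\|\le\|A\|$. The chosen leaf strictly decreases in size, and small leaves stay small by (2). When no move remains, every component of a small leaf is a tight disk. Let the $L_i$ be those with at least two faces.

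**Counting edges.** Give each internal node the bag $\partial A_1\cup\partial A_2$. The bags containing a given vertex form a subtree, so completing all bags gives a chordal graph. The topmost bag containing a vertex $v$ belongs to a node with $v\notin\partial A$. Such a vertex meets at least two of the $2p$ edges of $\delta A_1\cap\delta A_2$. Hence at most $p$ vertices first appear at this node, and they create at most $pa+p^2/2$ edges. By Lemma 5.7, the total is at most $\Gamma$.

Each $\partial L_i$ lies in a bag, as do the black vertices of each face outside the $L_i$. Gluing each $H_i'$ along $\partial L_i$ completes the triangulation. ∎

### 5.4 Proof of Theorem 4.1

A face set is *$q$-polygonal* if its boundary is a sum of at most $q$ geodesics and at most one arc of a face boundary. The arc may be the whole face boundary. A dissection is $q$-polygonal if all its sets are. Its *weight* is $\Gamma+(c_2+1)s\pi$, where $\Gamma$ is its cost and $\pi$ its perimeter.

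Let $q=2^{\mathrm{poly}(\Lambda)}$ be as in Theorem 6.1, which supplies a $q$-polygonal dissection of polynomial weight. There are $|R|^{O(q)}$ polygonal sets. Empty sets can be pruned from a dissection, after which its weight bounds its number of leaves. So dynamic programming over pairs (set, number of leaves) finds a $q$-polygonal dissection of minimum weight.

> **Algorithm 1: $\mathrm{Reduce}(R)$**
>
> 1. Run $\mathrm{Test}(R,s)$. If it certifies small treewidth, output $R$ with $D=0$ and stop. Otherwise let $T$ be the returned set.
> 2. Find a $q$-polygonal dissection of minimum weight, and let $\Gamma$ be its cost. Round it to tight disks $L_1,\dots,L_k$ by Lemma 5.8.
> 3. Run $\mathrm{Test}(R_{L_i},s)$ for all $i$. If all calls certify small treewidth, output the $R_{L_i}$ with $D=\Gamma-\sum_i\binom{\|L_i\|}{2}$ and stop.
> 4. Otherwise some $L=L_i$ yields a set $T'$. Alternately enlarge $L$ for $T$ and $F\setminus L$ for $T'$ by Lemma 5.4, as long as their common size decreases.
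> 5. Discard the dissection and recurse on $R_L$ and $R_{F\setminus L}$. Output all resulting instances and the sum of the two values $D$.

In step 4, $T'$ is $6s$-linked in $G(R_L)$. Since $|\partial L|\le s$, it is $5s$-linked in $G(R)$, and $F\setminus L$ is small for it. The step ends with both sides tight. Each side has an interior vertex, so each has at least two faces.

A split in step 5 therefore preserves $\sum(|F|-2)$. Step 3 does not increase this sum, because the $L_i$ are disjoint proper subsets of $F$. This proves part 3 and bounds the number of recursive calls. Part 1 follows from Lemma 5.8 and from gluing along the cliques $\partial L$. It remains to prove part 2.

**Charging the splits.** Let $N=N_\sigma(H)$. At every split, Lemma 5.5 supplies the hypotheses of Lemma 5.2, which divides the current triangulation between the two sides. Suppose the recursion ends with $k'\ge2$ parts. Each has a clique of more than $4s$ vertices, so each has $N_\sigma\ge3s$. These values sum to at most $N+2s(k'-1)$. Hence $k'\le N/s$, and the values sum to at most $3N$.

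Each split raises the total potential by $O(s^2)$, so all splits together cost $O(sN)$. It now suffices to prove part 2, with some absolute constant, for a call that stops in step 1 or step 3. We reuse $R$, $H$ and $N$ for such a call.

**Stopping in step 1.** Lemma 5.3 with $h=c_0s$ gives clique number below $c_1s$ and raises each $N_t$ by at most $N$. The potential rises by at most $(c_1+1)sN$.

**Stopping in step 3.** Take the clique $W$ of Lemma 5.5 and a PEO of $H$ ending in it. Since $W$ meets every majority component, $|W|>5s$. Thus $N\ge\sigma$ and $|W|\le N+\sigma\le2N$.

Write $S_i=\partial L_i$. Let $n_t(i)$ count the interior vertices of $L_i$ that lie in $W$ or have level at least $t$. Apply Lemma 5.1 and then Lemma 5.3 to each disk. We obtain triangulations $H_i$ with $\omega(H_i)<c_1s$ and
$$N_t(H_i)\le N_t(K_{S_i})+n_t(i)+n_\sigma(i).$$
The interiors are disjoint, so
$$\sum_i\big(N_t(H_i)-N_t(K_{S_i})\big)\le N_t(H)+5N. \tag{3}$$
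Summing (3) over $1\le t<c_1s$ gives
$$\sum_i\Big(|E(H_i)|-\binom{|S_i|}{2}\Big)\le\sum_{\ell(u)<\sigma}\ell(u)+6c_1sN.$$
Weighting (3) by $\lambda_t$ shows that the middle term of the potential rises by at most $5sN+s\pi$. The new faces add at most $c_2s\pi$ to the last term. A face of size above $c_1s$ occurs in no $R_{L_i}$, since $\omega(H_i)<c_1s$. Altogether,
$$D+\sum_i\Psi_\lambda(R_{L_i},H_i)-\Psi_\lambda(R,H)\le\Gamma+(c_2+1)s\pi-\sum_{\ell(u)\ge\sigma}\ell(u)-c_2\sum_{\|f\|>c_1s}\|f\|^2+O(sN).$$
Our dissection has minimum weight, so Theorem 6.1 bounds the right side by $O(sN)$. ∎

## 6 Polygonal Dissections

In this section we prove the following structure theorem.

**Theorem 6.1.** *There is an absolute constant $c_2$ such that, for every $\Lambda\ge1$, there are $q,\sigma_0\le2^{\mathrm{poly}(\Lambda)}$ with the following property. Let $\sigma\ge\sigma_0$, let $T$ be $5s$-linked in $G(R)$, and let $H$ be a triangulation of $R$ with $\omega(H)\le w:=c_1\Lambda s$. Put $N=N_\sigma(H)$. Then there is a $q$-polygonal dissection with perimeter $O(N)$ and cost at most*
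$$\sum_{\ell(u)\ge\sigma}\ell(u)+c_2\sum_{\|f\|>c_1s}\|f\|^2+O(sN).$$

**Proof strategy.** We first express $H$ as a tree of disks. We then group its large disks into $O(N/\sigma)$ stages. Finally, we follow the stages from the root down, maintaining a polygon that tracks the current disk. As in Section 5.4, the existence of $T$ implies $N\ge\sigma$.

### 6.1 Disks: A Tree inside Every Triangulation

A *chord* of a disk is a path through its inside that meets its boundary only at its two distinct ends. It cuts the disk into two disks.

**Lemma 6.2.** *Let $U$ be a disk with at least two faces such that $\partial U$ is a clique of $H$. Then $U$ has a chord whose black vertices form a clique of $H$ together with $\partial U$.*

*Proof.* Consider a clique $Q$ of $H$ with $\partial U\subseteq Q\subseteq V(U)$, starting with $Q=\partial U$. Partition $U$ into *bridges*: the sets $F(C)$ for the components $C$ of $G(R)[V(U)]-Q$, and the remaining single faces. Call a face of $U$ a *rim face* if it has an edge on $\delta U$.

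Suppose some bridge $X$ contains some but not all rim faces. Then $\delta X$ has even degrees and contains a nonempty proper part of the cycle $\delta U$. Its other edges therefore contain a chord. Each such edge lies between different bridges, so its black end is in $Q$, and we are done.

Otherwise one bridge contains all rim faces. It is not a single face, since that face would be all of $U$. So it is some $F(C)$, and $\partial U\subseteq N(C)\subseteq Q$. Apply Lemma 3.2 to $C$ and the singletons of $N(C)$, using a PEO that ends in $N(C)$. The top $v$ of $C$ is then adjacent in $H$ to all of $N(C)$. Replace $Q$ by $N(C)\cup\{v\}$. If one bridge again contains all rim faces, its component lies in $C\setminus\{v\}$. So the first case eventually occurs. ∎

Fix a face $f_0$ and apply the lemma recursively, starting with $F\setminus\{f_0\}$. The cliques found form a chordal spanning subgraph $H^\circ$ of $H$. Order the vertices of $f_0$ last, and the inner vertices of each chord after those of all chords below it. If a disk has size $b$ and its chord has $p$ inner black vertices, their levels in $H^\circ$ are $b,\dots,b+p-1$.

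Call a disk *long* if its size exceeds $\sigma$, and *short* otherwise. Let $U_0$ be an inclusion-minimal disk of the tree that is short but not small. If there is none, let $U_0=F\setminus\{f_0\}$. In either case, all short proper descendants of $U_0$ are small. Moreover, $F\setminus U_0$ is a short small disk or a single long face.

Keep only the tree below $U_0$, stopping at short proper descendants and at single faces. Let $M$ be the set of inner black vertices of its chords. All but at most $\sigma$ of them have level at least $\sigma$ in $H^\circ$. By Lemma 3.1,
$$|M|\le2N,\qquad \|U_0\|\le2N,\qquad \sum_{v\in M}\ell_{H^\circ}(v)\le\sum_{\ell_H(u)\ge\sigma}\ell_H(u)+\sigma^2. \tag{4}$$

### 6.2 Stages: Grouping Small Changes

A *step* is a long disk of the tree with exactly one long child. Its *change* is the number of black vertices on exactly one of these two boundaries. Divide each maximal chain of steps greedily into runs of total change at most $\sigma/2$, with a step of larger change forming a run by itself. The *stages* are these runs and the remaining internal nodes. They form a rooted tree with at most two children per stage.

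**Lemma 6.3.** *There are $O(N/\sigma)$ stages, and the long faces that are leaves of the tree have total size $O(N)$.*

*Proof.* At each internal node, take its size, add twice the number of inner black vertices of its chord, and subtract the sizes of its long children. For a step, the result is its change. For a node with two long children it is at least $-2$, and for a node with none it is at least the size of the node. If $U_0$ is short and has one long child, its result is nonnegative.

These results and the sizes of the long leaves sum to $\|U_0\|+2|M|=O(N)$. If $k\ge1$ nodes have two long children, then $k+1$ long disks have no long child, and each contributes more than $\sigma$. Hence $k=O(N/\sigma)$, and both the total change and the total size of the long leaves are $O(N)$. There are $O(k+1)$ chains, and two consecutive runs of a chain have total change above $\sigma/2$. ∎

Consider a run of several steps that leads from a disk $U$ to a disk $U'\subseteq U$. Their boundaries share at least $\sigma/2$ black vertices. Between consecutive common vertices, $\delta U'$ either follows $\delta U$ or forms a chord of $U$. Each such chord cuts off a disk disjoint from $U'$, which we call a *lens*. The lenses partition $U\setminus U'$.

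**Lemma 6.4.** *Every lens is short and small. The lenses of one stage that have more than 8 boundary edges have at most $2\sigma$ boundary edges in total.*

*Proof.* All but at most two black vertices on the boundary of a lens enter or leave the boundary during the run, and each of these belongs to only one lens. This gives shortness and the count.

Now delete the black boundary vertices of a lens and all black vertices that enter the boundary during the run. The lens is covered by the short children of the steps, and no remaining interior vertex of the lens lies on their boundaries. If the majority component were inside the lens, it would thus be interior to one of these children. This is impossible, because they are small. ∎

### 6.3 Sketches: Tracking a Disk by a Polygon

We need a consistent notion of the inside of a curve that may be long but stays in a small ball. Call an even subgraph of $R$ *local* if it lies within distance $\sigma$ of some vertex, its *center*.

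**Lemma 6.5.** *Each local even subgraph $C$ can be assigned a face set $[C]$ with boundary $C$ such that:*

1. *$[C+C']=[C]+[C']$ whenever $C$ and $C'$ have a common center;*
2. *$[C]$ is small whenever $C$ has at most $18\sigma$ edges.*

*Proof.* Choose a center $o$. For an edge $uv$ of $C$, let $X_o(uv)$ be the small set bounded by $P(o,u)+uv+P(v,o)$. Put $[C]=\sum_{e\in C}X_o(e)$.

For a second center $o'$, let $Y(u)$ be the small set bounded by $P(o,u)+P(u,o')+P(o',o)$. The sets $X_o(uv)+X_{o'}(uv)$ and $Y(u)+Y(v)$ have the same boundary and are small by (2), so they are equal. Every degree in $C$ is even, so the terms $Y(u)$ cancel. Thus $[C]$ does not depend on the center, and part 1 follows.

For part 2, decompose $C$ into cycles and add the terms in order along each cycle. Every partial sum is bounded by a part of $C$ and at most two geodesics, so its size is at most $10\sigma=s$. By (2), it is small. ∎

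**Definition 6.6.** A *sketch* of a disk $U$ divides $\delta U$ into consecutive arcs, possibly trivial, at *pins* $x_1,\dots,x_k$. It assigns each pin an *anchor* $y_i\in V(R)$. The pin is *exact* if $x_i=y_i$. The $i$th *cell* is
$$C_i=(\text{arc from }x_i\text{ to }x_{i+1})+P(x_{i+1},y_{i+1})+P(y_{i+1},y_i)+P(y_i,x_i),$$
with indices taken cyclically. The sketch *represents* the set $\widehat U=U+\sum_i[C_i]$. Its *drift* is $\sum_i\mathrm{dist}(x_i,y_i)$.

The boundary of $\widehat U$ is the polygon $\sum_iP(y_i,y_{i+1})$. Its *nominal size* is half the total length of these sides, which is at least $\|\widehat U\|$. All our sketches will satisfy
$$\text{the drift is at most }\sigma,\text{ and the four paths forming }C_i\text{ lie within distance }\sigma/10\text{ of }x_i. \tag{5}$$
In particular, the nominal size is at most $\|U\|+\sigma$. If $U$ is short and small, its cells have at most $8\sigma$ edges in total. Adding the sets $[C_i]$ one at a time then shows, by Lemma 6.5 and (2), that $\widehat U$ is small.

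We use four operations. Each of the first three creates a node of the dissection. Its three polygons are formed from the three pairs among three walks with common ends, so their nominal sizes satisfy the triangle inequalities. The number $p$ in Definition 5.6 is half the length of the walk shared by the two children. By Lemma 5.7, we may bound the cost using nominal sizes.

- **Insert** an exact pin. One side is replaced by two. By Lemma 6.5, $\widehat U$ changes by the small set bounded by the resulting triangle. This set becomes a leaf.
- **Redraw** a stretch of at most $\sigma$ edges between two exact pins, replacing the pins between them by new exact pins. The old and new cells of the stretch have at most $8\sigma$ edges in total. So $\widehat U$ changes by a small set, which becomes a leaf.
- **Split** $U$ along a chord between two exact pins, placing the same exact pins on the chord for both new disks. The cells along the chord cancel, so $\widehat U=\widehat U_1+\widehat U_2$.
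- **Absorb** a lens with at most $\sigma/10$ boundary edges. First slide all pins on the interior of its arc of $\delta U$ back to the start of that arc, keeping their anchors. Then remove the lens from $U$.

Absorbing creates no node, because it leaves $\widehat U$ unchanged. Indeed, sliding a pin adds the same even subgraph to its two cells, and the two changes cancel by Lemma 6.5. Removing the lens adds its boundary to one cell $C_i$. Since the lens is small, $[C_i]$ changes by exactly the lens, which cancels the change to $U$.

We can also **reset** the sketch of a long disk of size $b$. Insert an exact pin every $\sigma$ edges, and then redraw the stretches in order, with whatever exact pins we wish. This creates $O(b/\sigma)$ nodes, each with $p=O(\sigma)$. So a reset costs $O(b^2)$ and adds $O(b)$ to the perimeter.

### 6.4 Proof of Theorem 6.1

Let $m$ be the least power of two with $m\ge(w/\sigma)^2$, and let $\sigma_0=8m^{10m^5}$. Partition the tree of stages into subtrees of at most $m$ stages, called *epochs*. We do this by repeatedly removing a lowest subtree with at least $m/2$ stages. By Lemma 6.3, there are $O(N/(\sigma m))$ epochs besides the first.

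**Choosing a threshold.** In one epoch, the lenses with more than 8 boundary edges have at most $2m\sigma$ boundary edges in total. Consider the $2m^5$ disjoint intervals $(\rho,m^5\rho]$, where $\rho=\sigma m^{-5i}$ and $1\le i\le2m^5$. For one of them, the lenses whose number of boundary edges lies in the interval have at most $\sigma/m^4$ boundary edges in total. Fix this $\rho\ge8$ for the epoch, and put $r=m^3\rho\le\sigma/m^2$.

**The construction.** Sketch $U_0$ with an exact pin every $r$ edges, and use the same sketch for $F\setminus U_0$. The two represented sets sum to $F$ and form the children of the root. At the start of every later epoch, reset the current sketch so that it has an exact pin every $r$ edges, using that epoch's value of $r$.

To *draw* a chord, insert exact pins at its ends and split along it, with a pin every $r$ edges. Process the stages from the top down as follows.

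- For a stage consisting of one node, draw its chord.
- For a run of several steps, first absorb all lenses with at most $\rho$ boundary edges. Then draw the chords of the other lenses, one at a time.

Whenever a short small disk appears, its represented set becomes a leaf. Whenever a long face $f$ appears, reset its sketch with a pin at every vertex. All cells are then empty, so the represented set is $\{f\}$, which becomes a leaf. Both rules also apply to $F\setminus U_0$.

**Validity.** The number $k$ of chords drawn in an epoch satisfies
$$k\le m+\frac{\sigma}{m^4\rho}+\frac{2m\sigma}{m^5\rho}\le\frac{4\sigma}{mr}. \tag{6}$$
The three terms count the single-node stages, the lenses in the chosen interval, and the longer lenses.

The chords of one stage have at most $2w$ edges in total. Hence an epoch creates at most $3wm/r$ pins. In each stage, a pin slides by at most $\rho$, and the diameter of an arc, measured in $R$, grows by at most $2\rho$. Thus the total drift of all pins created in the epoch is at most
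$$\frac{3wm}{r}\cdot m\rho=\frac{3w}{m}\le\sigma,$$
and every arc has diameter at most $r+2m\rho\le2r$. Each cell lies within distance $4r\le\sigma/10$ of its pin, which proves (5).

Since $\sigma/r\le m^{10m^5}$, every polygon has at most $2^{\mathrm{poly}(m)}$ sides. The only exception occurs while a long face is being reset, when the redrawn part is a single arc of that face. So the dissection is $q$-polygonal for some $q=2^{\mathrm{poly}(\Lambda)}$.

**Cost of the chords.** A chord with $j$ inner black vertices has at most $2j+2$ edges. If it is drawn in a disk of size $b$, the split costs at most
$$(j+1)\Big(b+\sigma+\frac{j+1}{2}\Big)=jb+\binom j2+O(\sigma j+w).$$
For a single-node stage, $jb+\binom j2$ is the sum of the levels of these vertices in $H^\circ$. For a run that starts at $U$, we have $j\le\sigma/2$ and $b\le\|U\|+\sigma/2$, while each of the vertices has level at least $\|U\|-\sigma/2$.

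In both cases, the split costs at most the sum of their levels plus $O(\sigma j+w)$. The two insertions for the chord cost $O(rw)$. By (6), the terms $O(w)$ and $O(rw)$ add up to $O(\sigma w/m)=O(\sigma^2)$ per epoch. Each vertex of $M$ is an inner vertex of at most one drawn chord. By (4), all chords together cost at most
$$\sum_{\ell(u)\ge\sigma}\ell(u)+O(\sigma N).$$

**Remaining cost.** The resets between epochs cost $O(w^2)\cdot O(N/(\sigma m))=O(\sigma N)$. The root costs $O(\sigma^2)$ if $U_0$ is short, and $O(\|f_0\|^2)$ otherwise. Each long face $f$ costs $O(\|f\|^2)$, and the absolute constant in these last two bounds defines $c_2$. By Lemma 6.3 and (4), the long faces of size at most $c_1s$ contribute only $O(sN)$.

**Perimeter.** The short disks cut off in one stage have total size $O(\sigma)$, by Lemma 6.4. Each pin is copied only in the split for which it is created. So replacing these disks by their represented sets adds $O(\sigma)$ per epoch. The triangles created when drawing chords add $O(kr)=O(\sigma)$ per epoch. The resets between epochs add $O(w)$ each, and each long face adds $O(\|f\|)$. By Lemma 6.3 and (4), the total is $O(N)$. ∎

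## 7 Open Problems

Our scheme leaves several questions unanswered.

1. **Running time.** The exponent is doubly exponential in $1/\varepsilon$. Is there a scheme with running time $f(\varepsilon)\,n^{O(1)}$?
2. **Larger classes.** Section 5.1 applies to all graphs, but the later arguments use cycles on the sphere. Does the theorem extend to graphs of bounded genus, or to all graphs that exclude a fixed minor?
3. **General graphs.** Can the number of added edges be approximated within a polylogarithmic factor on every graph?
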